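\documentclass[11pt]{article}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\dx}[1]{\,\mathrm{d}#1}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\Sym}{\mathrm{Sym}_{0}}
\newcommand{\id}{\mathrm{Id}}
\newcommand{\Sp}{\mathbb{S}^2}
\newcommand{\N}{\mathcal{N}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Eex}{\mathcal{E}_{\eta,\xi}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Qex}{Q_{\eta,\xi}}
\newcommand{\nn}{\mathbf{n}}
\newcommand{\mm}{\mathbf{m}}
\newcommand{\ee}{\mathbf{e}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{The Saturn ring effect in nematic liquid crystals:\\ a short derivation of the effective energy}
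\author{Claude}
\date{Autonomous unpublished manuscript}
\parskip 6pt
\maketitle

\begin{abstract}
We give a short, self-contained proof of the variational limit found by Alouges, Chambolle and Stantejsky for the equivariant Landau-de Gennes energy around a spherical particle in an external field. We orient the director along the rays of moderate energy, which assigns a sign to each of them. The sign determines the surface energy, and every change of sign produces an atom in the angular distribution of the energy. No Euler-Lagrange equation, elliptic regularity or counting of singularities is needed. We also make explicit a hypothesis on the director field which is implicit in the original proof and without which the $\Gamma$-liminf statement is false.
\end{abstract}

\section*{Introduction}

A nematic liquid crystal is a fluid of elongated molecules that tend to align with their neighbours. The Oseen-Frank model records the direction of alignment by a unit vector $\nn$, the director. The Landau-de Gennes model uses a symmetric traceless matrix $Q$ instead. Since $Q$ does not distinguish $\nn$ from $-\nn$, it can describe line defects around which no orientation of the director exists.

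A well known example is the Saturn ring around an immersed spherical particle. It competes with a dipole configuration, and an external field can switch between the two \cite{Stark}. In the exterior $\Omega=\mathbb{R}^3\setminus\overline{B_1(0)}$ of the particle one considers the energy
\begin{equation}\label{eq:energy}
\Eex(Q)=\int_\Omega \frac12|\nabla Q|^2+\frac1{\xi^2}f(Q)+\frac1{\eta^2}g(Q)\dx x
\end{equation}
with radial anchoring on $\partial\Omega$, where $f$ is the bulk potential and $g$ models the field. Two regimes of $\eta,\xi\to0$ are relevant here.
\begin{enumerate}
\item For $\eta|\ln\xi|\to0$, Alama, Bronsard and Lamy \cite{ABL} showed that the minimal energy is, to leading order, that of a Saturn ring.
\item For $\eta|\ln\xi|\to\beta\in(0,\infty)$, Alouges, Chambolle and Stantejsky \cite{ACS} derived a limit energy $\E_0$ on subsets of the sphere. They used it to explain the transition to the dipole and its hysteresis.
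\end{enumerate}

This paper gives a simpler proof of the second result. The proof in \cite{ACS} begins by locating the singularities. For this, $Q$ is replaced by the minimizer of a penalized problem. Elliptic estimates, a Pohozaev identity, a clearing-out lemma and two coverings then show that there are boundedly many singularities away from the axis. Their cost is taken from \cite{Canevari}, and a lifting is studied on the complement. The same authors later treated general particles without symmetry, by means of flat chains \cite{ACS2}.

We observe that the singularities need not be counted. The length $\xi$ is exponentially small in $1/\eta$, so a ray of moderate energy meets no defect. Along it we can transport the orientation $\ee_3$ from infinity to the particle, where it arrives pointing outwards or inwards. If two rays disagree, the sector between them contains a defect. Applied to shrinking sectors, this one fact gives both the compactness and the perimeter term.

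The remaining ingredients are known, and we prove what we need of them. The description of the limit by relative orientations is that of \cite{ACS}. The estimate along rays, of Modica-Mortola type \cite{Modica}, comes from \cite{ABL}, as do the optimal profile and the idea of inserting the defect in a box of size $\eta$. The cost of one defect is obtained by growing and merging discs, starting from a short level set. This is the method of Sandier \cite{Sandier} and Jerrard \cite{Jerrard}, see \cite{Canevari,MRV} for targets other than the circle. Adding lower bounds through a limit measure is a standard device, used for instance in \cite{FM}.

The first section collects some elementary properties of $f$ and $g$. In the second we state the theorem and compare it with the formulation in \cite{ACS}, whose liminf statement needs a correction. Section three contains the compactness and the lower bound, and section four the recovery sequence.

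\section{Definitions and preliminaries}

\begin{definition}
Let $\Sym$ be the space of symmetric traceless $3\times3$ matrices with the norm $|Q|^2=\tr(Q^2)$. Given $a,b,c>0$, we set
$$ f(Q)=C_0-\frac a2\tr(Q^2)-\frac b3\tr(Q^3)+\frac c4(\tr(Q^2))^2\,,\qquad g(Q)=\sqrt{\frac23}-\frac{Q_{33}}{|Q|}\,,\quad g(0)=0\,, $$
where $C_0$ is such that $\min f=0$.
\end{definition}

We use the constants
$$ s_*=\frac{b+\sqrt{b^2+24ac}}{4c}\,,\qquad c_*=\sqrt[4]{\frac32}=\frac{\sqrt[4]{24}}2\,,\qquad \kappa_*=\frac\pi2s_*^2\,. $$
For $\nn\in\Sp$ let $P(\nn)=s_*(\nn\otimes\nn-\frac13\id)$, and put $\N=P(\Sp)$, $Q_\infty=P(\ee_3)$ and $d(Q)=\dist(Q,\N)$. A direct computation gives
\begin{equation}\label{eq:P}
\begin{gathered}
|P(\nn)-P(\mm)|^2=2s_*^2\big(1-(\nn\cdot\mm)^2\big)\,,\\
\tfrac12|\nabla P(\nn)|^2=s_*^2|\nabla\nn|^2\,,\qquad g(P(\nn))=c_*^2(1-\nn_3^2)\,.
\end{gathered}
\end{equation}
The map $P:\Sp\to\N$ is a double covering. A loop in $\N$ either lifts to a loop, and is then contractible, or lifts to a path joining antipodal points. In the second case we call it \emph{non-orientable}.

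\begin{proposition}[Properties of $f$ and $g$]\label{prop:fg}
There is a constant $C$ such that:
\begin{enumerate}
\item $f=0$ on $\N$, and $d(Q)^2\le Cf(Q)$ for all $Q\in\Sym$.
\item $g\ge0$, and $C^{-1}|Q-Q_\infty|^2\le f(Q)+g(Q)\le C(|Q-Q_\infty|^2+|Q-Q_\infty|^4)$ for all $Q\in\Sym$.
\item In a neighbourhood of $\N$, the nearest point projection $\R$ onto $\N$ is smooth and
$$ \|D\R(Q)\|\le1+Cd(Q)\,,\qquad \sqrt{g(\R(Q))}\le\sqrt{g(Q)}+Cd(Q)\,. $$
\end{enumerate}
\end{proposition}

\begin{proof}
Write the eigenvalues of $Q$ as $\sqrt{2/3}\,q\cos(\alpha+2\pi k/3)$, $k=0,1,2$, with $q=|Q|$ and $|\alpha|\le\pi/3$. Then
$$ f(Q)=h(q)+\frac{b}{3\sqrt6}\,q^3(1-\cos3\alpha)\,,\qquad\text{where}\quad h'(q)=q\Big(cq^2-\frac b{\sqrt6}\,q-a\Big)\,. $$
The only positive zero of $h'$ is $q_*=\sqrt{2/3}\,s_*$, and it is simple. Hence $h(q_*)=0$ and $(q-q_*)^2+\alpha^2\le Cf(Q)$. The matrix with the same eigenvectors and the parameters $(q_*,0)$ lies in $\N$, at distance $|qe^{i\alpha}-q_*|\le|q-q_*|+q_*|\alpha|$ from $Q$. This proves 1.

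For $Q\ne0$ we have $g(Q)=\frac1{\sqrt6}\big|\frac Qq-\frac{Q_\infty}{q_*}\big|^2$, so $|Q-Q_\infty|\le|q-q_*|+C\sqrt{g(Q)}$. This also holds for $Q=0$ and gives the lower bound in 2. The upper bound holds because $f+g$ has quartic growth and is smooth near its minimum point $Q_\infty$.

Finally, $\R$ is smooth on a tubular neighbourhood of $\N$, its differential at points of $\N$ is an orthogonal projection, and $\sqrt g$ is Lipschitz near $\N$ by the formula above. This proves 3.
\end{proof}

We write points of $\overline\Omega$ as $r\omega$ with $r\ge1$ and $\omega\in\Sp$, and denote by $\theta$ the angle between $\omega$ and $\ee_3$. Integrating $\partial_r|V|^2$ along rays shows that
\begin{equation}\label{eq:agmon}
\int_{\Sp}\operatorname*{ess\,sup}_{r>1}|V(r\omega)|^2\dx\omega\le2\|V\|_{L^2(\Omega)}\|\nabla V\|_{L^2(\Omega)}\qquad\text{for }V\in H^1(\Omega,\Sym)\,.
\end{equation}

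A set $F\subset\Sp$ is \emph{invariant} if it is preserved by the rotations $R_\varphi$ around the $\ee_3$-axis. We identify it with the corresponding set of angles $\theta$. It has finite perimeter exactly when, after a change on a null set, $\chi_F$ is piecewise constant with a locally finite set of jumps $J\subset(0,\pi)$ and $\sum_J\sin\theta<\infty$. In that case
\begin{equation}\label{eq:perimeter}
|D\chi_F|(\Sp)=2\pi\sum_{\theta\in J}\sin\theta\,.
\end{equation}

\section{Statement of result}

The admissible class $\A$ consists of the maps $Q\in Q_\infty+H^1(\Omega,\Sym)$ that satisfy $Q(\omega)=P(\omega)$ on $\Sp$ and are equivariant, that is, $Q(R_\varphi x)=R_\varphi Q(x)R_\varphi^\top$. The parameters run through a sequence with
\begin{equation}\label{eq:beta}
\eta,\xi\to0\,,\qquad\eta|\ln\xi|\to\beta\in(0,\infty)\,.
\end{equation}
In particular $\xi$ is eventually smaller than any power of $\eta$. We always take $\eta$ small, and constants $C$ never depend on $\eta$ or $\xi$.

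The limit set is read off from a director field that represents $Q$ and points upwards at infinity. We only ask for this in a rough sense and on most rays.

\begin{definition}\label{def:adapted}
Measurable fields $\nn^\eta:\overline\Omega\to\Sp$ are \emph{adapted} to a sequence $\Qex\in\A$ if there are measurable sets $K_\eta\subset\Sp$ with $|\Sp\setminus K_\eta|\to0$ and the following property. For $\omega\in K_\eta$, the path $r\mapsto\nn^\eta(r\omega)$ is continuous on $[1,\infty)$, starts at $\pm\omega$, has positive third component for large $r$, and satisfies
$$ |P(\nn^\eta(r\omega))-\Qex(r\omega)|\le s_*\qquad\text{for a.e. }r>1\,. $$
With $\nu(\omega)=-\omega$ the outer normal of $\Omega$, we set $F_\eta=\{\omega\in\Sp:\nn^\eta(\omega)\cdot\nu(\omega)=-1\}$.
\end{definition}

\begin{theorem}\label{thm:main}
Assume \eqref{eq:beta}. For a set $F\subset\Sp$ of finite perimeter let
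$$ \E_0(F)=\sqrt[4]{24}\,s_*\int_F(1-\cos\theta)\dx\omega+\sqrt[4]{24}\,s_*\int_{F^c}(1+\cos\theta)\dx\omega+\frac\pi2s_*^2\beta\,|D\chi_F|(\Sp)\,. $$
\begin{enumerate}
\item Compactness: Let $\Qex\in\A$ be such that $\eta\,\Eex(\Qex)$ is bounded. Along a subsequence, there are adapted fields $\nn^\eta\in C^0(\overline\Omega,\Sp)$ and an invariant set $F$ of finite perimeter with
\begin{equation}\label{eq:conv}
\|P(\nn^\eta)-\Qex\|_{L^2(\Omega)}\to0\,,\qquad\chi_{F_\eta}\to\chi_F\quad\text{a.e.}
\end{equation}
\item $\Gamma$-liminf: Let $\nn^\eta$ be any fields adapted to a sequence $\Qex\in\A$. If $\chi_{F_\eta}\to\chi_F$ a.e.\ for a set $F$ of finite perimeter, then
$$ \liminf_{\eta\to0}\eta\,\Eex(\Qex)\ge\E_0(F)\,. $$
\item $\Gamma$-limsup: For every invariant set $F$ of finite perimeter there are $\Qex\in\A$ with $\|\Qex\|_{L^\infty}\le\sqrt{2/3}\,s_*$ and adapted fields $\nn^\eta\in C^0(\overline\Omega,\Sp)$ such that \eqref{eq:conv} holds and
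$$ \limsup_{\eta\to0}\eta\,\Eex(\Qex)\le\E_0(F)\,. $$
\end{enumerate}
\end{theorem}

\begin{remark}\label{rem:compare}
We compare this with \cite[Theorem 2.1]{ACS}.
\begin{enumerate}
\item The space $H^1$ written there must be read as $Q_\infty+H^1$, as in \cite{ABL,ACS2}, since $f(0)>0$. Compactness holds along a subsequence and pointwise convergence holds almost everywhere, as in the proof given there.
\item In \cite{ACS}, the field $\nn^\eta$ may be discontinuous on a set $\omega_\eta$ of vanishing volume with simply connected complement, and cylinders $Z_\sigma$ around the axis are removed. Statements 1 and 3 give those conclusions with $\omega_\eta=\emptyset$ and with no cylinder removed.
\item The liminf statement printed in \cite{ACS} ties $\nn^\eta$ to $\Qex$ only through the $L^2$ convergence in \eqref{eq:conv}, and in that form it is false. Indeed, by Proposition \ref{prop:fg}, a bound on $\eta\,\Eex(\Qex)$ implies
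\begin{equation}\label{eq:L2}
\|\Qex-Q_\infty\|_{L^2(\Omega)}^2\le C\eta\,.
\end{equation}
We may therefore pair the recovery sequence of the upper hemisphere $F$ with the fields $\nn^\eta$ constructed for the lower hemisphere $F^c$. The printed statement would give $\E_0(F^c)\le\E_0(F)$, which is wrong.

The proof in \cite{ACS} treats particular fields, and these are adapted. On all rays outside a set of vanishing measure they are the upward liftings of $\R\circ Q_\epsilon$, where $Q_\epsilon$ is a regularization that is close to $\N$ on those rays. The right hand side of \eqref{eq:agmon} tends to zero for $V=Q_\epsilon-\Qex$. So statement 2 contains the inequality proved there.
\end{enumerate}
\end{remark}

\section{Lower bound}

In this section $\Qex\in\A$ is a sequence with $\eta\,\Eex(\Qex)\le C$. We first attach a sign to most rays. We then estimate the cost of a change of sign and the cost of a single ray, and finally add the two.

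\subsection{Preliminaries}

The only regularization we need is the density of smooth maps.

\begin{lemma}\label{lem:smooth}
There are $Q_\eta\in\A\cap C^\infty(\overline\Omega,\Sym)$ and radii $L=L_\eta>1$ such that $Q_\eta=Q_\infty$ for $r\ge L$ and
$$ \|Q_\eta-\Qex\|_{H^1(\Omega)}\le\eta\,,\qquad\Eex(Q_\eta)\le\Eex(\Qex)+1\,. $$
\end{lemma}

\begin{proof}
Fix $\eta$ and a smooth $Q^0\in\A$ equal to $Q_\infty$ for $r\ge2$. Approximate $\Qex-Q^0\in H^1_0(\Omega,\Sym)$ by maps in $C_c^\infty(\Omega,\Sym)$, average them over the rotations $R_\varphi$ to make them equivariant, and add $Q^0$. This gives smooth $Q^k\in\A$ with $Q^k-\Qex\to0$ in $H^1$, hence in $L^4$ and, along a subsequence, a.e. The function $f$ is continuous, and $g$ is bounded and continuous except at $0$. Fatou's lemma with the majorant of Proposition \ref{prop:fg}.2 yields
$$ \limsup_{k\to\infty}\Eex(Q^k)\le\Eex(\Qex)+C\eta^{-2}|\{\Qex=0\}|\,. $$
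Since $f(0)>0$, the last term is at most $C\xi^2\eta^{-3}<1$. Take $Q_\eta=Q^k$ with $k$ large.
\end{proof}

We restrict $Q_\eta$ to a meridian half plane and regard $(r,\theta)$ as Euclidean coordinates, with gradient $\nabla'=(\partial_r,\partial_\theta)$. The energy of the ray with angle $\theta\in(0,\pi)$ is
$$ E_\eta(\theta)=\eta\int_1^\infty\frac12|\nabla'Q_\eta|^2+\frac1{\xi^2}f(Q_\eta)+\frac1{\eta^2}g(Q_\eta)\dx r\,. $$
Since $r\ge1$ and $r^2|\nabla Q_\eta|^2\ge|\nabla'Q_\eta|^2$, we have
\begin{equation}\label{eq:total}
\int_{\Sp}E_\eta\dx\omega\le\eta\,\Eex(\Qex)+\eta\,.
\end{equation}
The angles in $G_\eta=\{E_\eta<1/\eta\}$ and their rays are called \emph{good}. By \eqref{eq:total}, $|\Sp\setminus G_\eta|\le C\eta$.

Good rays stay close to $\N$. To see this, we use
\begin{equation}\label{eq:young}
\sqrt{f(Q_\eta)}\,|\nabla'Q_\eta|\le\xi\Big(\frac12|\nabla'Q_\eta|^2+\frac1{\xi^2}f(Q_\eta)\Big)\,.
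\end{equation}
As $d(Q_\eta)=0$ for $r=1$ and $d^2\le Cf$, at every point of a good ray we get
$$ d(Q_\eta)^2\le2\int_1^\infty d(Q_\eta)\,|\partial_rQ_\eta|\dx r\le C\xi\eta^{-2}\,. $$
In particular
\begin{equation}\label{eq:close}
d(Q_\eta)<\eta\quad\text{and}\quad f(Q_\eta)<\eta^2\qquad\text{on good rays.}
\end{equation}
Thus $Q_\eta\neq0$ near a good ray, so $E_\eta$ is continuous there and $G_\eta$ is open.

By the homotopy lifting property, there is a unique continuous unit vector field $\mm$ on the union of the good rays with $P(\mm)=\R\circ Q_\eta$ and $\mm=\ee_3$ for $r\ge L$. By uniqueness it is equivariant. The boundary condition then defines a \emph{sign} $u_\eta:G_\eta\to\{\pm1\}$ through
$$ \mm(\omega)=u_\eta(\theta)\,\omega\,. $$

\subsection{Lower bound near singularities}

Two intersecting closed discs with centres $x_1,x_2$ and radii $r_1,r_2$ are contained in the closed disc with centre $(r_1x_1+r_2x_2)/(r_1+r_2)$ and radius $r_1+r_2$. By repeating this, any finite family of closed discs can be \emph{merged} into a disjoint family that covers it and has the same total radius. If the centres lie in a convex set, they remain in it.

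\begin{lemma}\label{lem:discs}
Let $U\subset\mathbb{R}^2$ be convex and let $U_\ell$ be its $\ell$-neighbourhood. Let $B$ be a finite union of disjoint closed discs with centres in $U$ and total radius $r_0<\ell$. If $V:\overline{\mathbb{R}^2\setminus B}\to\N$ is locally Lipschitz and non-orientable on large circles around $B$, then
$$ \int_{U_\ell\setminus B}\frac12|\nabla'V|^2\ge\kappa_*\ln\frac\ell{r_0}\,. $$
\end{lemma}

\begin{proof}
Suppose $V$ is non-orientable on a circle of radius $\varrho$. Its lifting has length at least $\pi$. By \eqref{eq:P} and the Cauchy-Schwarz inequality, the tangential derivative satisfies
$$ \int\frac12|\partial_\tau V|^2\ge s_*^2\,\frac{\pi^2}{2\pi\varrho}=\frac{\kappa_*}\varrho $$
on this circle.

Now $V$ is non-orientable on the boundary of at least one disc, since otherwise it would extend continuously to the plane. Multiply all radii by a common factor $\lambda>1$, increasing $\lambda$ until two discs touch or the total radius is $\ell$. The annulus swept out by that disc consists of non-orientable circles, so it carries energy at least $\kappa_*\ln\lambda$. Merge the discs and repeat. Each merging lowers the number of discs, so the total radius reaches $\ell$ after finitely many steps. The selected open annuli are disjoint and lie in $U_\ell\setminus B$, and the product of the factors is $\ell/r_0$.
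\end{proof}

\begin{proposition}[Cost of a change of sign]\label{prop:jump}
Let $\theta_1<\theta_2$ be good angles, depending on $\eta$, with $u_\eta(\theta_1)\ne u_\eta(\theta_2)$. Then
$$ \liminf_{\eta\to0}\int_{\theta_1}^{\theta_2}E_\eta\dx\theta\ge\kappa_*\beta\,. $$
\end{proposition}

\begin{proof}
Passing to a subsequence, we may assume that the integrals are bounded. Let $U=[1,L]\times[\theta_1,\theta_2]$. The loop $\R\circ Q_\eta|_{\partial U}$ is lifted by $u_\eta(\theta_1)\omega$ on the side $r=1$, and by $\mm$ on the other three sides, with the value $\ee_3$ on $r=L$. These two paths agree at $(1,\theta_1)$ and are opposite at $(1,\theta_2)$. So the loop is non-orientable.

Extend $Q_\eta|_U$ to a Lipschitz map $Q$ on $\mathbb{R}^2$ by composing it with the nearest point projection onto $U$. Outside the interior of $U$, the function $w=f(Q)$ is smaller than $\eta^2$ by \eqref{eq:close}. Hence $\R\circ Q$ is defined there, and it is non-orientable on large circles. Since the two rays are good, for $\ell=\eta^2$ we have
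\begin{equation}\label{eq:collar}
\int_{U_\ell\setminus U}|\nabla'Q|^2=\ell\int_{\partial U}|\partial_\tau Q_\eta|^2\le C\,.
\end{equation}

Where $\eta^2<w<2\eta^2$, we have $|\nabla'w|\le C|\nabla'Q|\le C\eta^{-1}\sqrt{f(Q)}\,|\nabla'Q|$. The coarea formula and \eqref{eq:young} give
$$ \int_{\eta^2}^{2\eta^2}\mathcal{H}^1(\{w=t\})\dx t\le\frac C\eta\int_U\sqrt{f(Q)}\,|\nabla'Q|\le C\xi\eta^{-2}\,. $$
By Sard's theorem there is $t\in(\eta^2,2\eta^2)$ for which $\{w=t\}$ consists of finitely many closed curves in $U$ of total length at most $C\xi\eta^{-4}$. Cover each curve by a closed disc centred on it, with its length as radius, and merge these discs. Their union $B$ has total radius $r_0\le C\xi\eta^{-4}<\ell$. The complement of $B$ is connected, unbounded and disjoint from $\{w=t\}$. Therefore $w<t$ on it, and so $d(Q)\le C\eta$.

We apply Lemma \ref{lem:discs} to $V=\R\circ Q$. With Proposition \ref{prop:fg}.3 and \eqref{eq:collar} we obtain
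$$ \kappa_*\ln\frac{\eta^6}{C\xi}\le(1+C\eta)\int_{U_\ell}\frac12|\nabla'Q|^2\le(1+C\eta)\Big(\frac1\eta\int_{\theta_1}^{\theta_2}E_\eta\dx\theta+C\Big)\,. $$
It remains to multiply by $\eta$ and use \eqref{eq:beta}.
\end{proof}

\subsection{Lower bound away from singularities}

\begin{proposition}[Cost of a ray]\label{prop:ray}
For every $\theta\in G_\eta$,
$$ (1+C\eta)\,E_\eta(\theta)\ge2s_*c_*\big(1-u_\eta(\theta)\cos\theta\big)\,. $$
\end{proposition}

\begin{proof}
By \eqref{eq:P}, \eqref{eq:close} and Proposition \ref{prop:fg}, along the ray we have
$$ s_*^2|\partial_r\mm|^2\le(1+C\eta)\,\frac12|\partial_rQ_\eta|^2\,,\qquad c_*^2(1-\mm_3^2)\le(1+\eta)\,g(Q_\eta)+\frac C\eta f(Q_\eta)\,. $$
Since $C\eta^{-3}\le\xi^{-2}$ and $|\partial_r\mm_3|\le\sqrt{1-\mm_3^2}\,|\partial_r\mm|$, it follows that
$$ (1+C\eta)\,E_\eta(\theta)\ge\int_1^\infty\eta s_*^2|\partial_r\mm|^2+\frac{c_*^2}\eta(1-\mm_3^2)\dx r\ge2s_*c_*\int_1^\infty|\partial_r\mm_3|\dx r\,. $$
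Along the ray, $\mm_3$ goes from $u_\eta(\theta)\cos\theta$ to $1$.
\end{proof}

The two estimates can be added because, in the limit, one concerns the atoms of a measure and the other its density.

\begin{proposition}\label{prop:limit}
There is an invariant set $F$ of finite perimeter with $\E_0(F)\le\liminf\eta\,\Eex(\Qex)$ such that, along a subsequence, $u_\eta=2\chi_F-1$ outside subsets of $\Sp$ of vanishing measure.
\end{proposition}

\begin{proof}
By \eqref{eq:total}, a subsequence of the measures $\mu_\eta=2\pi E_\eta(\theta)\sin\theta\dx\theta$ converges weakly-$*$ on $[0,\pi]$ to a measure $\mu$ of total mass at most $\liminf\eta\,\Eex(\Qex)$. Let
$$ S=\{\theta\in(0,\pi):\mu(\{\theta\})\ge2\pi\kappa_*\beta\sin\theta\}\,. $$
Then $\sum_S\sin\theta<\infty$, so $S$ is locally finite in $(0,\pi)$.

Let $I\subset(0,\pi)\setminus S$ be a compact interval. We claim that $u_\eta$ is constant on $I\cap G_\eta$ for small $\eta$. Suppose that both signs occur along a subsequence. As $|I\setminus G_\eta|\to0$, we can pass from one sign to the other through good angles, in steps of vanishing length. One of these steps gives good angles $\theta_1<\theta_2$ with opposite signs, and along a further subsequence both tend to some $\theta\in I$. By Proposition \ref{prop:jump}, every compact neighbourhood of $\theta$ has $\mu$-measure at least $2\pi\kappa_*\beta\sin\theta$. Then $\theta\in S$, a contradiction.

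By the claim and a diagonal extraction, there is a locally constant $u:(0,\pi)\setminus S\to\{\pm1\}$ such that, for each such $I$, we have $u_\eta=u$ on $I\cap G_\eta$ for small $\eta$. Hence $u_\eta=u$ outside sets of vanishing measure. The jumps of $F=\{u=1\}$ lie in $S$, so \eqref{eq:perimeter} gives
$$ \mu(S)\ge\kappa_*\beta\,|D\chi_F|(\Sp)\,. $$
Passing to the limit in Proposition \ref{prop:ray} gives $\mu\ge2s_*c_*(1-u\cos\theta)\,2\pi\sin\theta\dx\theta$ as measures. Since $S$ is countable,
$$ \mu([0,\pi]\setminus S)\ge2s_*c_*\int_{\Sp}(1-u\cos\theta)\dx\omega\,. $$
The two right hand sides add up to $\E_0(F)$.
\end{proof}

It remains to express this in terms of the fields $\nn^\eta$.

\begin{proof}[Proof of statements 1 and 2 of Theorem \ref{thm:main}]
By \eqref{eq:agmon}, Lemma \ref{lem:smooth} and \eqref{eq:close}, there are measurable sets $H_\eta\subset G_\eta\subset\Sp$ with $|\Sp\setminus H_\eta|\to0$ such that
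\begin{equation}\label{eq:H}
|P(\mm(r\omega))-\Qex(r\omega)|\le\frac{s_*}3\qquad\text{for }\omega\in H_\eta\text{ and a.e. }r>1\,.
\end{equation}

\textit{Compactness.} Take $F$ and the subsequence from Proposition \ref{prop:limit}. Choose compact sets $K_\eta\subset H_\eta$ with $|H_\eta\setminus K_\eta|\le\eta$, and a continuous $\psi:\Sp\to[0,1]$ equal to $1$ on $K_\eta$ and to $0$ outside $G_\eta$. Define
$$ \nn^\eta(r\omega)=\mm\Big(\frac{r\omega}{\psi(\omega)}\Big)\quad\text{if }\psi(\omega)>0\,,\qquad\nn^\eta(r\omega)=\ee_3\quad\text{otherwise.} $$
This field is continuous on $\overline\Omega$, because it equals $\ee_3$ wherever $\psi<1/L$. It agrees with $\mm$ on the rays through $K_\eta$. So it is adapted by \eqref{eq:H}, and $\chi_{F_\eta}\to\chi_F$ in measure, hence a.e.\ along a subsequence. On good rays, $|P(\mm)-Q_\infty|\le2|Q_\eta-Q_\infty|$ by the definition of $\R$. As $\psi\le1$, rescaling $r$ on each ray gives
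$$ \|P(\nn^\eta)-Q_\infty\|_{L^2(\Omega)}\le2\|Q_\eta-Q_\infty\|_{L^2(\Omega)}\,. $$
Together with \eqref{eq:L2}, applied to $Q_\eta$ and to $\Qex$, this proves \eqref{eq:conv}.

\textit{$\Gamma$-liminf.} We may assume that the lower limit is finite and, passing to a subsequence, that it is a limit. Let $\nn^\eta$ be adapted, with sets $K_\eta$ as in Definition \ref{def:adapted}, and let $\omega\in K_\eta\cap H_\eta$. By \eqref{eq:H} and continuity,
$$ |P(\nn^\eta)-P(\mm)|\le\tfrac43s_*<\sqrt2\,s_* $$
on the whole ray through $\omega$. By \eqref{eq:P}, the product $\nn^\eta\cdot\mm$ does not vanish on this ray. It is positive for large $r$, hence also for $r=1$, which means that $\nn^\eta(\omega)=u_\eta(\theta)\omega$. So the given set $F$ agrees a.e.\ with the one in Proposition \ref{prop:limit}, and the inequality follows.
\end{proof}

\section{Upper bound}

We apply the optimal radial profile to a continuous angle. The resulting map violates the boundary condition only on thin bands, and we repair it by inserting one defect above each band. Let $\ee_\rho$ be the horizontal unit vector pointing away from the axis, and write $\nn[\phi]=\sin\phi\,\ee_\rho+\cos\phi\,\ee_3$. Then $\nn[\theta]=\omega$ and $\nn[\phi-\pi]=-\nn[\phi]$. For $\phi=\phi(r,\theta)$ the field $\nn[\phi]$ is equivariant, and
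\begin{equation}\label{eq:grad}
|\nabla\nn[\phi]|^2=|\partial_r\phi|^2+\frac1{r^2}|\partial_\theta\phi|^2+\frac{\sin^2\phi}{r^2\sin^2\theta}\,.
\end{equation}

\begin{proof}[Proof of statement 3 of Theorem \ref{thm:main}]
In the first two steps we assume that $\chi_F=1$ near $\theta=0$ and $\chi_F=0$ near $\theta=\pi$. Then $\chi_F$ has finitely many jumps $\theta_1,\dots,\theta_N$. Constants may depend on $F$.

\textit{Step 1 (The boundary layer).} Let $\chi_\eta(\theta)$ be continuous, affine on each interval $|\theta-\theta_j|\le\eta$ and equal to $\chi_F$ elsewhere. Put $\Theta=\theta-\pi(1-\chi_\eta)$. Outside these intervals, $\Theta=\theta$ on $F$ and $\Theta=\theta-\pi$ on $F^c$. By the assumption at the poles, $|\Theta|\le\pi-1/C$ and $|\tan(\Theta/2)|\le C\sin\theta$. Moreover $\int_0^\pi|\Theta'|^2\dx\theta\le C/\eta$. With $t=(r-1)/\eta$ and $\lambda=c_*/s_*$, define
$$ \phi=2\arctan\big(e^{-\lambda t}\tan(\Theta/2)\big)\,,\qquad\nn^\eta=\nn[\phi]\,. $$
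Then $\phi=\Theta$ for $r=1$, and
$$ \partial_t\phi=-\lambda\sin\phi\,,\qquad|\phi|\le Ce^{-\lambda t}\sin\theta\,,\qquad|\partial_\theta\phi|\le Ce^{-\lambda t}|\Theta'|\,. $$
So $\nn^\eta$ is continuous on $\overline\Omega$, including the axis, it tends to $\ee_3$ at infinity, and $P(\nn^\eta)-Q_\infty\in H^1$. Using \eqref{eq:P}, \eqref{eq:grad} and then $\partial_t\cos\phi=\lambda\sin^2\phi$, we find
\begin{align*}
\eta\,\Eex(P(\nn^\eta))&=\int_{\Sp}\int_0^\infty2c_*^2(1+\eta t)^2\sin^2\phi+\eta^2s_*^2\Big(|\partial_\theta\phi|^2+\frac{\sin^2\phi}{\sin^2\theta}\Big)\dx t\dx\omega\\
&=2s_*c_*\int_{\Sp}(1-\cos\Theta)\dx\omega+O(\eta)\,.
\end{align*}
This converges to the sum of the two surface terms of $\E_0(F)$.

\textit{Step 2 (The defects).} Consider the square $U_j=[1,1+2\eta]\times[\theta_j-\eta,\theta_j+\eta]$ in the $(r,\theta)$-plane. On $\partial U_j$ we prescribe the angle $\theta$ on the side $r=1$ and the angle $\phi$ on the other three sides. At one corner on $r=1$ we have $\phi=\theta$, and at the other $\phi=\theta-\pi$. So the prescribed angle is $C/\eta$-Lipschitz along $\partial U_j$, except for one jump of size $\pi$.

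Let $(\varrho,\alpha)$ be polar coordinates around the centre of $U_j$, with the cut of $\alpha$ passing through this jump. For a suitable sign, the prescribed angle equals $\pm\alpha/2+v$, where $v$ is continuous and $C/\eta$-Lipschitz on $\partial U_j$. Extend $v$ to $U_j$ with the same Lipschitz constant, and define the equivariant map
$$ \Qex=\min\Big\{1,\frac\varrho\xi\Big\}\,P\Big(\nn\Big[\pm\frac\alpha2+v\Big]\Big)\quad\text{on }U_j\,,\qquad\Qex=P(\nn^\eta)\quad\text{outside the squares.} $$
Since $P(-\nn)=P(\nn)$, this map is Lipschitz across the cuts. It satisfies the boundary condition, so $\Qex\in\A$, and clearly $|\Qex|\le\sqrt{2/3}\,s_*$.

On $U_j$ the azimuthal derivative is bounded. The integrand of \eqref{eq:energy} is therefore at most $C/\xi^2$ for $\varrho<\xi$, and at most
$$ s_*^2\Big(\frac1{2\varrho}+\frac C\eta\Big)^2+\frac C{\eta^2}\le\frac{s_*^2}{4\varrho^2}+\frac C{\eta\varrho}\qquad\text{for }\xi<\varrho<2\eta\,. $$
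Its integral over $U_j$ with respect to $\mathrm{d}r\dx\theta$ is at most $\kappa_*|\ln\xi|+C$. The volume factor $2\pi r^2\sin\theta$ is at most $2\pi\sin\theta_j+C\eta$ on $U_j$. By \eqref{eq:beta} and \eqref{eq:perimeter}, the solid tori generated by the squares contribute at most $\kappa_*\beta|D\chi_F|(\Sp)+o(1)$ to $\eta\,\Eex(\Qex)$. With Step 1, this gives $\limsup\eta\,\Eex(\Qex)\le\E_0(F)$.

The bounded maps $\Qex$ and $P(\nn^\eta)$ differ only on these tori, which have volume $O(\eta^2)$. Outside the bands $|\theta-\theta_j|\le\eta$ they agree along entire rays, and $\nn^\eta(\omega)=(2\chi_F-1)\,\omega$. Hence $\nn^\eta$ is adapted and \eqref{eq:conv} holds.

\textit{Step 3 (General sets).} For an arbitrary invariant set $F$ of finite perimeter and small $\sigma>0$, the previous steps apply to
$$ F^\sigma=\big(F\cup\{\theta<\sigma\}\big)\setminus\{\theta>\pi-\sigma\}\,, $$
and $\E_0(F^\sigma)\le\E_0(F)+C\sigma$ by \eqref{eq:perimeter}. Let $\sigma=\sigma(\eta)\to0$ so slowly that the errors in the energy, the area of the bands and the volume of the tori still tend to zero. The jumps of $\chi_F$ are locally finite in $(0,\pi)$, so every other angle in $(0,\pi)$ eventually lies outside the caps and the bands. Thus $\chi_{F_\eta}\to\chi_F$ a.e., and the diagonal sequence has all the required properties.
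\end{proof}

\end{document}
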